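\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\renewcommand{\k}{\Bbbk}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Sb}{\overline{S}{}}

\title[Extensions of exponential functors]{Dieudonn\'e modules and extensions of arbitrary exponential functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

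\begin{document}
\sloppy

\begin{abstract}
We compute the $\Ext$-algebra between any two graded commutative exponential strict polynomial functors of finite type over a perfect field of positive characteristic. For two ungraded functors, its Dieudonn\'e module is naturally the cohomology of an explicit complex built from their Dieudonn\'e modules.

This extends the computations of Franjou--Friedlander--Scorichenko--Suslin, Cha\l upnik and Touz\'e for the Frobenius twists of symmetric, exterior and divided powers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\k$ be a perfect field of characteristic $p>0$, and let $\P$ be the category of strict polynomial functors over $\k$ \cite{FS}. In this article, an \emph{exponential functor} is a graded commutative algebra $X=\bigoplus_{d\ge0}w_dX$, where $w_dX$ is a graded strict polynomial functor of weight $d$ with finite dimensional values, such that $w_0X=\k$ and the product induces isomorphisms $X(U)\otimes X(U')\simeq X(U\oplus U')$. For two such functors, the groups
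$$\E(X,Y)(U)=\bigoplus_{d\ge 0}\Ext^*_\P\big(w_dX,\,w_dY(U\otimes-)\big)$$
form a new exponential functor under the convolution product. The problem is to determine it.

This has been done when $X$ and $Y$ are Frobenius twists of the classical functors $S$, $\Lambda$, $\Gamma$. Six of the nine pairs were treated in \cite{FFSS}, and the three others were first studied in \cite{C1}. The main theorems of Touz\'e's article \cite[Section 15]{T2} give the answer for all the pairs, by means of the homology of Eilenberg--Mac Lane spaces.

There are many more exponential functors. Touz\'e \cite{T3} classified them by their Dieudonn\'e modules. An ungraded one corresponds to a diagram of vector spaces
$$M_0\rightleftarrows M_1\rightleftarrows M_2\rightleftarrows\cdots$$
with maps $F$ going right, maps $V$ going left, and $FV=VF=0$. Up to Frobenius twist, there is one indecomposable for each finite or infinite word in $F$ and $V$. The words $FFF\cdots$ and $VVV\cdots$ give $S$ and $\Gamma$. The empty word gives the truncated symmetric algebra $\Sb$, whose homogeneous components are simple functors.

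The closest earlier result is \cite[Section 7]{T3}, where the computations of \cite{T2} are extended to an arbitrary exponential functor in one variable, the other variable being classical. Cha\l upnik's theorem \cite{C2}, conjectured in \cite{T1}, describes the effect of twisting both variables, and extensions between simple functors of weight $p$ are computed in \cite{J}. We know of no earlier computation in which both variables are arbitrary.

\subsection{}
We compute $\E(X,Y)$ for all pairs of exponential functors and all primes.
\begin{enumerate}
\item Let $X$ and $Y$ be ungraded, with Dieudonn\'e modules $M$ and $N$. Definition \ref{def-C} gives finite complexes $C_n(M,N)$, built from the spaces $\Hom_\k(M_a,N_b)$ with $a,b\le n$. Theorem \ref{thm-main} states that the part of weight $p^n$ and degree $i$ of the Dieudonn\'e module of $\E(X,Y)$ is
$$D^i_n\,\E(X,Y)\simeq H^i\big(C_n(M,N)\big).$$
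The isomorphism is natural in $X$ and $Y$, and the operators $F$ and $V$ are explicit. So it determines $\E(X,Y)$ with its product, its coproduct and its strict polynomial structure.
\item If $p$ is odd, exterior algebras on odd generators are not regradings of ungraded exponential functors. Theorem \ref{thm-Lambda} computes the extensions between their Frobenius twists and an arbitrary ungraded functor. This completes the computation in the graded case.
\end{enumerate}

The classical pairs are special cases. For instance, the algebra $\E(S,\Gamma)$ is recovered by a few lines of linear algebra in example \ref{ex-SG}. Perfectness of $\k$ is needed for the classification. Over any other field of characteristic $p$, our results still give the dimensions of all the groups, by extension of scalars. We do not consider the integral computations of \cite{T2}.

\subsection{}
The proof is an induction on $n$, in three steps.

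\subsubsection{Detection}
Assume first that $M$ and $N$ vanish from the index $n$ on. A class in $\Ext^*(X,Y)$ acts by Yoneda product on $\Ext^*(I^{(n)},-)$ and on $\Ext^*(-,I^{(n)})$. We determine these groups and their products. We then show that the action embeds the even part of $D_n\E(X,Y)$ in an explicit space $W_n$. Injectivity is reduced to the case of truncated symmetric powers by a lemma on differential Hopf algebras, which uses Browder's biprimitive forms \cite{B}. The idea that Dieudonn\'e modules behave well in even degrees comes from topology, see \cite{MS,G}.

\subsubsection{Counting}
An Euler characteristic shows that the embedding is onto and that there is no odd part. Restoring $M_n$ and $N_n$ leads to a spectral sequence with three columns, whose first differential gives the complex $C_n(M,N)$.

\subsubsection{Naturality}
The cycles of $C_n$ are summands of $W_{n+1}$. Thus the Verschiebung from weight $p^{n+1}$ to weight $p^n$ provides a natural comparison map. Naturality reduces the determination of $F$ and $V$ to a few test cases.

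\subsection{Conventions}
Degrees are cohomological, and extensions between graded functors carry the total degree. We write $I^{(r)}\langle i\rangle$ for the $r$-th Frobenius twist in degree $i$, and $L=\Lambda(I\langle1\rangle)$. We omit $w_d$ inside an $\Ext$-group when the weight is clear. The sign of the class of an extension is chosen so that the middle term is resolved by the sum of projective resolutions of the two ends, with a cocycle in this class added to the differential.

Hopf algebras are graded bicommutative and have an additional weight grading. They are connected for the weight, and finite dimensional in each weight. We write $v(k)$ for the $p$-adic valuation of $k>0$, and $\hat k=k/p^{v(k)}$. The letter $q$ stands for $p^n$.

\part{General structure results}

\section{Recollections of exponential functors}

\subsection{Dieudonn\'e modules}
A \emph{graded Dieudonn\'e module} is a sequence of finite dimensional graded vector spaces $M_n$, $n\ge 0$, with linear maps $F:M^i_{n-1}\to M^{pi}_n$ and $V:M_n^{pi}\to M^i_{n-1}$ given whenever $pi$ is even, such that $FV=VF=0$. We extend $F$ and $V$ by zero in the other degrees.

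Let $D(X)$ be the Dieudonn\'e module \cite{S} of the Hopf algebra $X(\k)$, and let $D^i_n(X)$ be its part of weight $p^n$ and degree $i$. We let $\lambda\in\k$ act through $X(\lambda\,\Id)$, which makes $F$ and $V$ linear. By \cite{T3}, the functor $D$ is an equivalence of abelian categories from exponential functors to graded Dieudonn\'e modules, and it takes tensor products to direct sums. (Connectedness is provided by the weight, so negative degrees make no difference.) We use the following standard facts \cite{S,T3,MM}.
\begin{itemize}
\item[(D1)] Every graded Dieudonn\'e module is a direct sum of \emph{strings}. In a string, $M_n$ is a line for $n$ in an interval and zero elsewhere, and exactly one of $F,V$ is nonzero between two consecutive lines.
\item[(D2)] The primitives of $X(\k)$ identify with $\ker V$ and its indecomposables with $\operatorname{coker}F$, compatibly with the canonical map between them.
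\item[(D3)] The Poincar\'e series of $X(\k)$ is $\prod_{n,i}\varphi_i(s^it^{p^n})^{\dim D^i_n(X)}$, where $\varphi_i(z)=1+z+\dots+z^{p-1}$ for $i$ even and $\varphi_i(z)=1+z$ for $i$ odd. In particular it determines the dimensions of the $D^i_n(X)$.
\item[(D4)] Let $X\to X'$ be bijective in weights less than $q$. Then the kernel of $w_qX(\k)\to w_qX'(\k)$ consists of primitives, and the kernel and cokernel of this map identify with those of $D_n(X)\to D_n(X')$.
\end{itemize}
For (D4), observe that the Hopf kernel and cokernel start in weight $q$.

A \emph{module} means a Dieudonn\'e module concentrated in degree zero. The exponential functors of modules $M,N$ are denoted by $X,Y$, and we use the same name for a classical functor and its module. Thus $F$ is bijective on $S$, $V$ is bijective on $\Gamma$, and $\Sb^{(a)}$ is the simple module concentrated at the index $a$.

The modules $M_{<n}$ and $M_{\le n}$ are obtained by replacing the other $M_a$ by zero. For example, $S_{<n}$ is the quotient of $S$ by the $p^n$-th powers of its generators. Let $\M_n$ be the category of modules which vanish above $n$. In weights less than $p^{n+1}$, the functor $X$ depends only on $M_{\le n}$, functorially. Indeed, both $M$ and $M_{\le n}$ map to the module obtained by continuing $M_{\le n}$ with copies of $M_n$ and $V=\Id$.

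We write $F^\bullet$ or $V^\bullet$ for the power of $F$ or $V$, possibly the identity, which is imposed by the source and the target. We call it the \emph{path} from $M_a$ to $M_b$. By the Yoneda lemma, every natural map $M_a\to M_b$ is a scalar multiple of the path.

\subsection{Extension groups}
We put $A(X,Y)=A(M,N)=\E(X,Y)(\k)$ and $D^i_n(M,N)=D^i_n\E(X,Y)$. We use the following results.
\begin{itemize}
\item[(E1)] \cite[Section 1]{FFSS}, \cite[Sections 4, 5]{T2}. The cup product $\Ext^*(X,G)\otimes\Ext^*(X,G')\to\Ext^*(X,G\otimes G')$ is bijective. The functor $\E(X,Y)$ is exponential, $\E$ preserves tensor products in each variable, and Kuhn duality gives $\E(X,Y)\simeq\E(Y^\sharp,X^\sharp)$. If $G$ and $G'$ have positive weights, all extensions between $I^{(n)}$ and $G\otimes G'$ vanish \cite[Thm 2.13]{FS}.
\item[(E2)] \cite[Thm 5.8]{FFSS}, \cite[Section 15]{T2}. With $r=s+t$ and sums over $0\le i<p^s$,
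\begin{align*}
\E(\Gamma^{(r)},S^{(s)})&\simeq S\big(\textstyle\bigoplus I^{(r)}\langle 2ip^t\rangle\big),\\
\E(\Gamma^{(r)},L^{(s)})&\simeq \Lambda\big(\textstyle\bigoplus I^{(r)}\langle (2i+2)p^t-1\rangle\big),\\
\E(L^{(r)},L^{(s)})\simeq\E(\Gamma^{(r)},\Gamma^{(s)})&\simeq \Gamma\big(\textstyle\bigoplus I^{(r)}\langle (2i+2)p^t-2\rangle\big).
\end{align*}
\item[(E3)] \cite[Section 4]{FS}. The Yoneda algebra $E_n=\Ext^*(I^{(n)},I^{(n)})$ is $\k[e_0,\dots,e_{n-1}]/(e_i^p)$, with $e_i$ of degree $2p^i$. For $k=\sum k_ip^i<q$ written in base $p$, we put $\gamma_k=\prod e_i^{k_i}/k_i!$. Then $\gamma_k\gamma_l=\binom{k+l}{k}\gamma_{k+l}$ for $k+l<q$.
\item[(E4)] \cite[Cor 3.7]{C2}. There is an isomorphism of graded vector spaces $\Ext^*(G^{(s)},G'^{(s)})\simeq\Ext^*(G,G'(E_s\otimes-))$.
\end{itemize}

Suppose that $X$ and $Y$ carry differentials and filtrations, finite in each weight, for which the exponential isomorphisms are isomorphisms of filtered complexes. Filtered resolutions give a spectral sequence
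\begin{equation}\label{eq-ss}
\mathcal E_1=A(\gr X,\gr Y)\Longrightarrow A(X,Y),
\end{equation}
compatible with cup products and Yoneda products. The cup product $\mathcal E_r(X,Y)^{\otimes2}\to\mathcal E_r(X,Y^{\otimes2})$ is bijective on the first page by (E1), hence on all pages. So the product and the coproduct of $Y$ make \eqref{eq-ss} a spectral sequence of Hopf algebras.

\section{The complexes $C_n(M,N)$}

Let $M,N$ be modules. We put $[a,b]=\Hom_\k(M_a,N_b)$, which is zero if an index is negative. For $0<j\le q$ we put
$$b(j)=n-1-v(j).$$

\begin{definition}\label{def-C}
The complex $C_n=C_n(M,N)$, with cycles $Z_n$, is defined by induction on $n$. The complex $C_0$ is $[0,0]$, in degree zero. For $n\ge1$ and $0\le j<q$, write $j=pk+r$ with $0\le r<p$, and put
$$W^j_n=\begin{cases}Z^{2k}_{n-1}&\text{if }r=0,\\ [n-1,n-1]&\text{if }0<r<p-1,\\ Z^{2k+1}_{n-1}&\text{if }r=p-1.\end{cases}$$
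The terms of $C_n$ are
\begin{align*}
C_n^{2j}&=[n,n]\oplus W^j_n&&(0\le j<q),\\
C_n^{2j-1}&=[n,b(j)]\oplus[b(j),n]&&(0<j<q),
\end{align*}
and zero in the other degrees. The differential is given, in even and odd degrees respectively, by
\begin{align*}
d(f,z)&=(V^\bullet f-g_zV,\; fF^\bullet-Fh_z),\\
d(g,h)&=(F^\bullet g-hV^\bullet,\;\beta(gF,Vh)).
\end{align*}
Here $(g_z,h_z)=z$ if $r=p-1$. Otherwise $g_z$ and $h_z$ both equal the component of $z$ in $[n-1,n-1]$. The map $\beta:[n-1,b(j)]\oplus[b(j),n-1]\to W^j_n$ is
$$\beta(G,H)=\begin{cases}d(G,H)&\text{if }r=0,\\ G-H&\text{if }0<r<p-1,\\ d(G-H,0)&\text{if }r=p-1.\end{cases}$$
Finally, if $pi$ is even then $C_n^{pi}=[n,n]\oplus Z^i_{n-1}$. We define $V:Z_n^{pi}\to Z^i_{n-1}$ by $V(f,z)=z$. We define $F:Z^i_{n-1}\to Z_n^{pi}$ by $F(f,z)=(FfV,0)$ if $i$ is even, and by $F=0$ if $i$ is odd.
\end{definition}

\begin{lemma}
We have $d^2=0$, and $F,V$ make the spaces $H^i_n(M,N):=H^i(C_n(M,N))$ into a graded Dieudonn\'e module.
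\end{lemma}
\begin{proof}
Let $(g,h)=d(f,z)$ have degree $2j-1$. The first component of $d(g,h)$ is $-F(F^\bullet g_z-h_zV^\bullet)V$. The bracket vanishes: either $p\nmid j$ and $g_z=h_z$, or $p\mid j$ and it is the first component of $dz$. Moreover $(gF,Vh)=(V^\bullet f',f'F^\bullet)$ with $f'=VfF$. This pair is $(f',f')$ if $p\nmid j$ and $d(f',0)$ if $p\mid j$, so $\beta$ kills it.

Now let $(f,z)=d(g,h)$ and put $f'=F^\bullet gF-VhV^\bullet\in[n-1,n-1]$. In all three cases $(g_z,h_z)=(V^\bullet f',f'F^\bullet)$. Since $Vf=f'V$ and $fF=Ff'$, we get $d(f,z)=0$.

The map $V$ preserves boundaries by the definition of $\beta$, and $F$ sends $d(g,h)$ to $d(gV,Fh)$. Clearly $VF=0$. If $(f,(f',z))$ is a cycle of degree $pi$ with $i$ even, then $Ff'V=FVf=0$. So $FV=0$.
\end{proof}

We now unwind the induction. Fix $n\ge1$ and $0\le j<q$. If $j=0$, put $m=0$. Otherwise write
\begin{equation}\label{eq-j}
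j=j_0p^{n-m},\qquad j_0+1=j_1p^s,\qquad s'=v(j_1+1),\qquad c=m-1-s,
\end{equation}
with $j_0$ and $j_1$ prime to $p$.

\begin{lemma}\label{lm-coord}
The space $W^j_n$ consists of the families of maps $f_a\in[a,a]$ for $m\le a<n$, $g\in[m-1,c]$ and $h\in[c,m-1]$ which satisfy the following relations. (If $j=0$ or $c=-1$, then $g$, $h$, (R2) and (R3) are omitted.)
\begin{itemize}
\item[(R1)] $Vf_a=f_{a-1}V$ and $f_aF=Ff_{a-1}$, for $m<a<n$.
\item[(R2)] $V^{s+1}f_m=gV$ and $f_mF^{s+1}=Fh$, if $m<n$.
\item[(R3)] Put $\Delta_a=F^\bullet gF^\bullet-V^\bullet hV^\bullet\in[a,a]$ for $c\le a<m$. If $s=0$, then $g=h$. If $s>0$, then $\Delta_a=0$ for $c<a<m$, and $V^{s'}\Delta_c=0=\Delta_cF^{s'}$.
\end{itemize}
The element $\beta(G,H)$ has coordinates $f_a=F^\bullet GF^\bullet-V^\bullet HV^\bullet$, $g=V^sf_{m-1}$ and $h=f_{m-1}F^s$, where $f_{m-1}$ is given by the same formula as the other $f_a$.
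\end{lemma}
\begin{proof}
We use induction on $n$. If $j=pk$, an element of $W^j_n$ is a cycle $(f_{n-1},z)$ with $z\in W^k_{n-1}$ (and no $z$ if $n=1$). The cycle condition is (R1) for $a=n-1$ if $m<n-1$, and (R2) if $m=n-1$. The formula for $\beta$ follows from the one for $W^k_{n-1}$. If $p\nmid j$, then $m=n$ and the formula for $\beta$ is its definition. For $s=0$ there is nothing more to prove. For $s>0$, (R3) is the equation $d(g,h)=0$ in $C_{n-1}$, written in coordinates.
\end{proof}

In particular $W^j_n$ is a left exact functor of each of its variables $M,N\in\M_{n-1}$.

\begin{lemma}\label{lm-rigid}
Every natural endomorphism of $W^j_n$ is a scalar.
\end{lemma}
\begin{proof}
Let $P_a$ be the projective module representing $M\mapsto M_a$, and let $J_b$ be the injective module representing $N\mapsto N_b^\vee$. By the Yoneda lemma, a natural map $W^j_n\to[a,b]$ is determined by a linear form on $W^j_n(P_a,J_b)$. Extending this form to the sum of the coordinate spaces, we see that the map is a linear combination of coordinates composed with paths on both sides.

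Take for $[a,b]$ one of the coordinate spaces, and count $g=h$ as one coordinate if $s=0$. Then every coordinate other than that of $[a,b]$ contributes zero. Indeed, (R1), (R2) and $F^sg=hV^s$ allow us to move one of the paths to the other side, where it creates a factor $FV$ or $VF$. For example $Vf_aF=f_{a-1}VF$, $V^{s+1}f_mF=gVF$, $F^{s+1}gV=F^{s+1}V^{s+1}f_m$ and $V^shV^s=V^sF^sg$. So a natural endomorphism multiplies each coordinate by a scalar.

For $M=N$, the family $f_a=\Id$, $g=V^s$, $h=F^s$ lies in $W^j_n$. If $m<n$, take $M=\Gamma_{<n}$ and $M=S_{<n}$. The relations (R1) and (R2) for the image of this family force all the scalars to agree. If $m=n$, use the pair $(\Gamma_{<n},S_{<n})$, for which the only relation is $F^sg=hV^s$.
\end{proof}

\section{A lemma on differential Hopf algebras}

The Poincar\'e series of any Hopf algebra $B$ can be written uniquely as $\prod_{d,i}\varphi_i(s^it^d)^{g_{d,i}}$. Let $\rho$ be a graded linear map defined on $w_qB^\ev$ and vanishing on decomposables. Its \emph{defect} is
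$$\delta(B,\rho)=\sum_{i\text{ even}}g_{q,i}-\operatorname{rank}\rho.$$
If $B$ is a filtered Hopf algebra and $\rho$ is a filtered map, then
\begin{equation}\label{eq-defect}
\delta(B,\rho)\le\delta(\gr B,\gr\rho),
\end{equation}
with equality if the target is the image of $\rho$ with the quotient filtration.

We use two filtrations \cite{B,MM}. For the powers of the augmentation ideal, $\gr B$ is primitively generated. If $B$ is generated by its space of primitives $P$, then for the powers of $\k\oplus P$ the algebra $\gr B$ is \emph{biprimitive}. This means that it is $\Sb(P^\ev)\otimes\Lambda(P^\odd)$, with primitives $P$.

\begin{lemma}\label{lm-defect}
Let $\partial$ be a differential on $B$ of degree $1$ and weight $0$, which is a derivation and a coderivation. If $\rho$ vanishes on boundaries, then $\delta(HB,\rho)\le\delta(B,\rho)$.
\end{lemma}
\begin{proof}
Only the weights at most $q$ matter, and all statements below refer to these weights. We use induction on the dimension of $B$, and we may assume $\partial\ne0$.

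Assume first that $B$ is biprimitive. Then $P$ is a subcomplex, which is the sum of $HP$ and of pairs $(x,\partial x)$. Each pair generates a tensor factor of $B$. Its cohomology is spanned by $1$ and by $x^{p-1}\partial x$ if $x$ is even, or by $1$ and $x(\partial x)^{p-1}$ if $x$ is odd. These new classes are odd. Hence $\delta(HB,\rho)$ is at most the dimension of the kernel of $\rho$ on $w_q(HP)^\ev$. This is at most the dimension of its kernel on $w_qP^\ev$, which is $\delta(B,\rho)$.

Next, filter $B$ by one of the two filtrations above, and give the image of $\rho$ the quotient filtration. We get a spectral sequence of Hopf algebras $\gr B\Rightarrow HB$. On each page, $\rho$ induces a map which vanishes on decomposables and boundaries. By \eqref{eq-defect}, it suffices to prove the lemma for every page. The first page with a nonzero differential is $\gr B$, and the later ones are covered by induction. The second filtration thus reduces the primitively generated case to the biprimitive case. The first one reduces the general case to the primitively generated case.
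\end{proof}

\part{Truncated exponential functors}

In this part we study $D_n(M,N)$ for $M,N\in\M_{n-1}$. From here until section \ref{sec-final}, the field is $\Fp$.

\section{Truncated symmetric powers}

\begin{proposition}\label{prop-GS}
Let $b<r$ and $P=\Ext^*(I^{(r)},\Sb^{(b)})$. Then $P$ is a line in each degree $2k-1$ with $0<k<p^r$ and $v(k)=r-1-b$, and zero elsewhere. So $\dim P=(p-1)p^b$. Moreover $\E(\Gamma^{(r)},\Sb^{(b)})\simeq\Lambda(P\otimes I^{(r)})$.
\end{proposition}
\begin{proof}
Let $b=0$. Filter the Koszul resolution $S\otimes\Lambda(I^{(1)}\langle-1\rangle)$ of $\Sb$ by degree. By (E2), the first page of \eqref{eq-ss} is $\k[x]\otimes\Lambda(y_0,\dots,y_{p-1})$, where the generators have weight $p^r$, $x$ has degree $0$, and $y_i$ has degree $2ip^{r-1}-1$. The abutment vanishes in negative degrees, so some differential sends $y_0$ to a nonzero multiple of $x$. No other differential between generators is possible. The last page is therefore $\Lambda(y_1,\dots,y_{p-1})$. By (D3), the Dieudonn\'e module of the abutment is concentrated in weight $p^r$, in the degrees of these classes. This proves the case $b=0$.

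For general $b$, (E4) gives the Poincar\'e series. It is that of an exterior algebra on classes of weight $p^r$ and degrees $2(i+pi')p^{r-b-1}-1$, with $0<i<p$ and $0\le i'<p^b$. We conclude by (D3) again.
\end{proof}

\begin{proposition}\label{prop-simple}
Let $M=\Sb^{(a)}$ and $N=\Sb^{(b)}$ with $b\le a<n$.
\begin{enumerate}
\item[(i)] The space $D_a^\ev(M,N)$ has dimension $p^a$ if $a=b$, and is zero otherwise.
\item[(ii)] The space $D_n(M,N)$ is even, of dimension $(p-1)p^b$, and $V:D_{n+1}\to D_n$ is bijective.
\item[(iii)] Let $d=p^{n-1-a}$. There is a class in $\Ext^{2d-1}(I^{(n)},X)$ such that composition with it maps $w_qA(X,Y)$ onto $\Ext^*(I^{(n)},Y)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $r=a+1$ and let $P$ be as in proposition \ref{prop-GS}. For a functor $G$ of any weight $d$, a projective resolution of $G$ gives a spectral sequence converging to $\Ext^*(G^{(r)},Y)$. (It is the spectral sequence of the derived Kan extension of \cite{C2}.) Its second page is $\Ext^*(G,K)$, where
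$$K(U)=\Ext^*\big(\Gamma^d(U^\vee\otimes I^{(r)}),Y\big)\simeq\Lambda^d(P\otimes U).$$
By (E2), this page is concentrated in column $0$ for $G=\Lambda^d$, where it equals $\Gamma^d(P)$. For $G=I^{(t)}$ and $d=p^t$, it is concentrated in column $d-1$, where it equals $P^{(t)}$. Each basis vector of $P$ gives a summand $\Lambda^d$ of $K$. So composition with the generator of $\Ext^{d-1}(I^{(t)},\Lambda^d)$ maps $\Gamma^d(P)$ onto $P^{(t)}$. Hence composition with its $r$-th twist is a surjection
\begin{equation}\label{eq-surj}
\Ext^*(\Lambda^{d\,(r)},Y)\twoheadrightarrow\Ext^{*+d-1}(I^{(r+t)},Y).
\end{equation}

Let $B=A(L^{(r)},Y)$. The computation above is natural when $Y$ is replaced by $Y(U\otimes-)$. So $B$ is the coalgebra of divided powers on a copy of $P$ with degrees lowered by one. Thus $B$ is even and has primitives in weight $p^r$ only, and $D(B)$ satisfies (ii).

The dual of the Koszul resolution is a coresolution $\Gamma^{(a)}\otimes L^{(r)}$ of $X$, with $L^{(r)}$ as a subcomplex. It gives a spectral sequence of Hopf algebras $A(\Gamma^{(a)},Y)\otimes B\Rightarrow A(X,Y)$. The Dieudonn\'e module of the first factor is concentrated in weight $p^a$. It is odd if $b<a$, by proposition \ref{prop-GS}, and it is $E_a$ if $b=a$, by (E4) and (D3). A first nonzero differential would send, in the lowest weight where it is nonzero, an indecomposable to a primitive of the opposite parity. This is impossible, so the spectral sequence collapses. We get (i), and the edge map $A(X,Y)\to B$ is onto. By (D3) it is bijective on $D_n$ for $n>a$, whence (ii). Composing it with \eqref{eq-surj} gives (iii).
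\end{proof}

Since $\Sb$ is self-dual, the case $a<b$ follows by duality.

\section{Yoneda products with the Frobenius twist}

In this section $n\ge1$, $T=I^{(n)}$, and all modules lie in $\M_{n-1}$.

\subsection{The product formulas}
For an integer $y$, let $\theta(y):M_a\to M_{a'}$ be $yF^{a'-a}$ if $a'\ge a$, and $(y/p^{a-a'})V^{a-a'}$ if $a'<a$. The indices will be imposed by the context, and the coefficient will always be an integer.

We write $y\sim y'$ if $y=\epsilon y'$ for a rational number $\epsilon\equiv1\bmod p$. If $k$ is a power of $p$ dividing $y$, Lucas' theorem gives
\begin{equation}\label{eq-Lucas}
\binom{y+k-1}{k-1}\sim1,\qquad\binom{y+k-1}{k}\sim\frac yk,\qquad\binom{y+k}{k}\sim\frac{y+k}{k}.
\end{equation}
If moreover $pk$ divides $y$, then
\begin{equation}\label{eq-Lucas2}
\binom{y+pk-1}{(p-1)k}\sim1,\qquad\binom{y+pk}{(p-1)k}\sim\frac{y+pk}{y+k}.
\end{equation}

Let $\xi$ and $\eta$ be the classes of the extensions $w_q\Gamma_{<n}\to\Gamma^q\to T$ and $T\to S^q\to w_qS_{<n}$.

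\begin{proposition}\label{prop-products}
For $0<k<q$ there are natural isomorphisms
$$M_{b(k)}\simeq\Ext^{2k-1}(T,X),\qquad M_{b(k)}^\vee\simeq\Ext^{2k-1}(X,T),$$
written $y\mapsto y^{[k]}$ and $\phi\mapsto\phi^{[k]}$. The groups vanish in the other degrees. These isomorphisms and the $e_i$ can be chosen so that $\xi$ and $\eta$ correspond to the standard basis vectors, and so that, whenever the indices are in range,
\begin{align}
y^{[k]}\gamma_u&=\Big(\theta\tbinom{k+u}{u}\,y\Big)^{[k+u]},\label{eq-P1}\\
\gamma_u\phi^{[k]}&=\Big(\phi\,\theta\tbinom{k+u-1}{u}\Big)^{[k+u]},\label{eq-P2}\\
\phi^{[u]}y^{[k]}&=\phi\Big(\theta\tbinom{k+u-1}{k}\,y\Big)\,\gamma_{k+u-1}.\label{eq-P3}
\end{align}
\end{proposition}
\begin{proof}
Let $X'\to X\to X''$ come from a short exact sequence of modules. Then $X$ is free over $X'$, so $w_qX$ has a filtration with quotients $w_dX'\otimes w_{q-d}X''$. By (E1), we get a long exact sequence for $\Ext^*(T,-)$. By proposition \ref{prop-GS}, the even groups vanish. Moreover $M\mapsto\Ext^{2k-1}(T,X)$ is an exact functor, which is a line on $\Sb^{(b(k))}$ and zero on the other simple modules. So it is represented by the projective cover of $\Sb^{(b(k))}$, that is, it is isomorphic to $M_{b(k)}$. The second isomorphism is dual.

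By naturality, each of the three products is given by a scalar multiple of a path. The scalar can be read on $S_{<n}$ if the path is a power of $F$, and on $\Gamma_{<n}$ if it is a power of $V$. Let $\sigma^{[k]},\sigma_*^{[k]}$ and $\tau^{[k]},\tau_*^{[k]}$ be the classes of the standard bases and dual bases of these two modules. By (E2), $\Ext^*(T,S^q)$ is concentrated in degree $0$ and $\Ext^*(T,\Gamma^q)$ in degree $2q-2$. The long exact sequences of $\xi$ and $\eta$ therefore allow us to normalize the isomorphisms by
$$\eta\,\sigma^{[k]}=\gamma_k,\qquad\gamma_{k-1}\eta=\sigma_*^{[k]}.$$
They also give nonzero scalars $c_k,c'_k$ such that
$$\xi\gamma_{k-1}=c_k\tau^{[k]},\qquad\tau_*^{[k]}\xi=c'_k\gamma_k.$$
By (E3), the three formulas now hold when the path is a power of $F$, including the identity.

Rescaling $e_i$ rescales $\tau^{[p^i]}$ and does not change $\gamma_{p^i-1}$. So we can arrange successively that all the $c_{p^i}$ equal $1$. Let $k_0=p^{v(k)}$. The products $\tau^{[k_0]}\gamma_{k-k_0}$ and $\tau_*^{[k]}\tau^{[k_0]}$ involve identity paths, so they are given by \eqref{eq-P1} and \eqref{eq-P3}. By \eqref{eq-Lucas}, this yields $c_k=c'_k=\hat k$. The formulas for powers of $V$ then follow from the identities
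$$k\tbinom{k+u}{u}=(k+u)\tbinom{k+u-1}{u},\qquad k\tbinom{k+u-1}{k}=u\tbinom{k+u-1}{u}.$$
\end{proof}

\subsection{The detection map}
Let $x\in w_qA^{2j}(M,N)$. For $0<k<q-j$, define $x_k\in[b(k),b(j+k)]$ and $x^k\in[b(j+k),b(k)]$ by
$$x\,y^{[k]}=(x_ky)^{[j+k]},\qquad\phi^{[k]}x=(\phi\,x^k)^{[j+k]}.$$
For $j<q$, use the notation \eqref{eq-j} and put $l=p^{n-m}$. Let $\rho(x)$ be the family
$$f_a=x_{p^{n-1-a}}\quad(m\le a<n),\qquad g=j_1^{-1}x_l,\qquad h=x^l,$$
where $g$ and $h$ are omitted as in lemma \ref{lm-coord}. For $j\ge q$ we put $W^j_n=0$ and $\rho=0$. A decomposable class factors through tensor products of functors of positive weight, so $\rho$ kills it by (E1).

\begin{proposition}\label{prop-rho}
The family $z=\rho(x)$ lies in $W^j_n$. If $j+1<q$, then $x_1=\widehat{j+1}\;g_z$ and $x^1=h_z$. The products $y^{[j]}\phi^{[1]}$ and $y^{[1]}\phi^{[j]}$ are primitive, and
$$\rho(y^{[j]}\phi^{[1]})=\beta(y\phi,0),\qquad\rho(y^{[1]}\phi^{[j]})=-\hat j\,\beta(0,y\phi),$$
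where $y\phi$ is the linear map $y'\mapsto\phi(y')y$.
\end{proposition}
\begin{proof}
Associativity of Yoneda products gives the following relations, for $k,u>0$:
\begin{align*}
&\mathrm{A}(k,u):&x_{k+u}\,\theta\tbinom{k+u}{u}&=\theta\tbinom{j+k+u}{u}\,x_k&&(j+k+u<q),\\
&\mathrm{B}(k,u):&\theta\tbinom{k+u-1}{u}\,x^{k+u}&=x^k\,\theta\tbinom{j+k+u-1}{u}&&(j+k+u<q),\\
&\mathrm{C}(k,u):&\theta\tbinom{j+k+u-1}{u-1}\,x_k&=x^u\,\theta\tbinom{j+k+u-1}{k}&&(j+k+u\le q).
\end{align*}
We evaluate all coefficients by \eqref{eq-Lucas} and \eqref{eq-Lucas2}.

{\bf Relations (R1) and (R2).} Let $k=p^{n-1-a}$ with $m\le a<n$. Then $\mathrm C(k,k)$ gives $x^k=x_k=f_a$. This and the definition of $\rho$ imply the formulas for $x_1$ and $x^1$. If $a>m$, then $\mathrm A(k,(p-1)k)$ and $\mathrm B(k,(p-1)k)$ read $f_{a-1}V=Vf_a$ and $Ff_{a-1}=f_aF$. If $a=m$, $j\neq 0$ and $c\ge0$, they read $x_lV=j_1V^{s+1}f_m$ and $Fx^l=f_mF^{s+1}$.

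{\bf Relation (R3).} Here $j+l=j_1p^sl<q$. The relation $\mathrm C(l,l)$ reads $F^sg=hV^s$. This settles the case $s=0$, and it gives $\Delta_{m-1}=0$ in general. Now let $k=p^tl$ with $1\le t\le s$, and put $\omega=(j+k+l)/k=j_1p^{s-t}+1$. If $j+k+l=q$, then $t=s$ and $c-s'=-1$, so the conditions on $\Delta_c$ are empty. Otherwise $\mathrm C(k,l)$, $\mathrm A(l,k)$ and $\mathrm A(k,l)$ read
$$x_k=j_1hV^{s-t},\qquad x_{k+l}=j_1\theta(\omega)g,\qquad x_{k+l}F^t=\theta(p^t\omega)x_k.$$
For $t<s$, this gives $F^{s-t}gF^t=V^thV^{s-t}$, that is, $\Delta_{m-1-t}=0$. For $t=s$, it gives $V^{s'}\Delta_c=0$. Still for $t=s$, we have $(j+k)/l\equiv-1$, so $\mathrm C(l,k)$, $\mathrm B(l,k)$ and $\mathrm B(k,l)$ read
$$x^k=-j_1g,\qquad x^{k+l}=j_1hF^{s'},\qquad V^sx^{k+l}=-x^kF^{s+s'}.$$
Hence $\Delta_cF^{s'}=0$.

{\bf Products.} These classes factor through $T$, so they are primitive by (E1). Put $G=y\phi$. Proposition \ref{prop-products} gives
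\begin{align*}
x_k&=\theta\tbinom{j+k}{k}\,G\,\theta(1),&x^k&=\theta\tbinom{j+k-1}{k-1}\,G\,\theta(1)&&\text{for }x=y^{[j]}\phi^{[1]},\\
x_k&=\theta(j+k)\,G\,\theta\tbinom{j+k-1}{k},&x^k&=\theta(k)\,G\,\theta\tbinom{j+k-1}{k}&&\text{for }x=y^{[1]}\phi^{[j]}.
\end{align*}
Take for $k$ the powers of $p$ dividing $j$. We find $f_a=F^\bullet GF^\bullet$ in the first case and $f_a=\hat j\,V^\bullet GV^\bullet$ in the second. In both cases $g=V^sf_{m-1}$ and $h=f_{m-1}F^s$, with $f_{m-1}$ given by the same formula. We conclude by lemma \ref{lm-coord}.
\end{proof}

By (D2), $\rho$ induces a map $D_n^{2j}(M,N)\to W^j_n$ which vanishes on the image of $F$. We still denote it by $\rho$.

\begin{proposition}\label{prop-inj}
The map $\rho:D_n^{2j}(M,N)\to W^j_n$ is injective. In particular $F:D_{n-1}(M,N)\to D_n(M,N)$ is zero.
\end{proposition}
\begin{proof}
By (D3), the dimension of the kernel, summed over $j$, is the defect $\delta(A(M,N),\rho)$. We may compute it with the map which sends $x$ to all the $x_k$ and $x^k$ for $k$ a power of $p$ dividing $j$, since this map has the same kernel as $\rho$.

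For two simple modules, the defect is zero by propositions \ref{prop-GS} and \ref{prop-simple} and by duality. By additivity it is zero for semisimple modules. Apply to $X$ and $Y$ the augmentation filtration, and then apply the filtration by primitives to the associated graded functors. This yields exponential functors whose modules are semisimple, with the same dimensions as $M$ and $N$. So it suffices to show that the defect for $(X,Y)$ is at most the defect for $(\gr X,\gr Y)$.

The spectral sequences computing the extensions between $T$ and $X$, or between $T$ and $Y$, are concentrated in odd degrees. Hence they collapse. Yoneda products thus define a map $\rho_r$ on each page of \eqref{eq-ss}, with a fixed target. Each $\rho_r$ vanishes on boundaries and induces the next one. The first is the detection map of $(\gr X,\gr Y)$, so they all vanish on decomposables. The last is $\gr\rho$. The result follows from lemma \ref{lm-defect} and \eqref{eq-defect}.
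\end{proof}

\part{Arbitrary exponential functors}

We now compare $D_n(M,N)$ with $H_n(M,N)$. Both depend only on $M_{\le n}$ and $N_{\le n}$, so we take $M,N\in\M_n$.

\section{The spectral sequence in weight $p^n$}

We say that $M$ has \emph{type $V$} if $F:M_{n-1}\to M_n$ is zero, and \emph{type $F$} if $V:M_n\to M_{n-1}$ is zero. Every string has a type. We also write $M_n$ for the module concentrated at the index $n$, and we call $M$ \emph{pure} if it equals $M_{<n}$ or $M_n$. For the types $V$ and $F$ respectively, we have exact sequences
\begin{equation}\label{eq-type}
0\to M_{<n}\to M\to M_n\to0,\qquad0\to M_n\to M\to M_{<n}\to0.
\end{equation}
In weight $q$ they give short exact sequences of functors, with ends $w_qX_{<n}$ and $M_n\otimes T$. Under proposition \ref{prop-products}, the class $\epsilon_X$ of this extension is $V:M_n\to M_{n-1}$ in type $V$, and $F:M_{n-1}\to M_n$ in type $F$. This follows by naturality from the normalization of $\xi$ and $\eta$, since $M_n=\Hom(\Gamma_{\le n},M)$ and $M_n^\vee=\Hom(M,S_{\le n})$.

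The sequences \eqref{eq-type} induce long exact sequences for $H^*_n$ and $D^*_n$, in each variable. For $H_n^*$, they give short exact sequences of complexes. For $D^*_n$, apply (D4) to the long exact sequence of $\Ext$-groups in weight $q$, and note that $D_n=w_qA$ when one module is concentrated at $n$.

\begin{proposition}\label{prop-dim}\leavevmode
\begin{enumerate}
\item[(a)] If $n\ge1$ and $M,N\in\M_{n-1}$, then $D_n^\odd(M,N)=0$ and $\rho:D_n^{2j}(M,N)\to W^j_n$ is bijective.
\item[(b)] For all modules and all $i$, we have $\dim D^i_n(M,N)=\dim H^i_n(M,N)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Statement (b) is clear for $n=0$. We proceed by induction.

{\bf Step 1: (b) for $n-1$ implies (a) for $n$.} By (D3), the generating series of the Euler characteristics of the $w_dA(M,N)$ is $\prod_r(1-t^{p^r})^{-\chi_r}$, where
$$\chi_r=\dim D_r^\ev-\dim D_r^\odd-\dim D_{r-1}^\ev.$$
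This series does not change when $X$ and $Y$ are replaced by associated graded functors. So $\chi_n$ can be computed on semisimple modules with the same dimensions. By proposition \ref{prop-simple}, we get
$$\chi_n=(p-2)p^{n-1}\dim[n-1,n-1]+\dim C^\odd_{n-1}.$$
On the other hand $\dim Z_{n-1}=\dim C_{n-1}^\odd+\dim H^\ev_{n-1}$, and $\dim H^\ev_{n-1}=\dim D^\ev_{n-1}$ by induction. Hence
$$\dim D_n^\ev-\dim D_n^\odd=(p-2)p^{n-1}\dim[n-1,n-1]+\dim Z_{n-1}=\sum_j\dim W^j_n.$$
Together with proposition \ref{prop-inj}, this gives (a).

{\bf Step 2: (a) implies (b).} By additivity, we may assume that $M$ and $N$ have a type. Put $A=A(M,N)$ and $A'=A(M_{<n},N_{<n})$. The sequences \eqref{eq-type} give a spectral sequence with three columns, converging to $w_qA$. By proposition \ref{prop-products}, its first page is
\begin{equation}\label{eq-E1}
w_qA'\;\oplus\;([n,n]\otimes E_n)\;\oplus\;C_n^\odd,\qquad d_1y=\epsilon_Yy-(-1)^{|y|}y\,\epsilon_X.
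\end{equation}
The components of $d_1$ which leave $w_qA'$ vanish on decomposables, and those which enter it have primitive values. So the ranks of $d_1$ do not change if we replace $w_qA'$ by $D_n(M_{<n},N_{<n})$, which is $\bigoplus_jW^j_n$ by (a). After this replacement, propositions \ref{prop-products} and \ref{prop-rho} give, in degrees $2j$ and $2j-1$,
\begin{align*}
d_1(f\otimes\gamma_j,z)&=\big(\widehat{j+1}\,(V^\bullet f-g_zV),\;Fh_z-fF^\bullet\big),\\
d_1(g,h)&=\big((F^\bullet g+\hat j\,hV^\bullet)\otimes\gamma_j,\;\beta(gF,-\hat j\,Vh)\big).
\end{align*}
Identify the class $(g,h)$ of degree $2j-1$ with the element $(g,-\hat jh)$ of $C_n$. Then $d_1$ is, in each degree, a nonzero multiple of the differential of $C_n$.

We claim that $d_2=0$. If the types of $M$ and $N$ agree, both outer columns are odd. Otherwise $d_2$ joins the even space $[n,n]\otimes E_n$ with the odd part of $w_qA'$. For the types $(V,F)$, this odd part is the source. It consists of decomposables by (a), and these lift along $A\to A'$, which is bijective in lower weights. For the types $(F,V)$, it is the target. The kernel of $w_qA'\to w_qA$ is primitive by (D4), hence even by (a). This proves the claim. Therefore
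$$\dim w_qA^i-\dim w_qA'^i=\dim H^i_n(M,N)-\dim D^i_n(M_{<n},N_{<n}).$$
Since $A$ and $A'$ agree in lower weights, (b) follows from (D3).
\end{proof}

\begin{proposition}\label{prop-odd}
For $i$ odd, there is a natural isomorphism $\pi:H^i_n\to D^i_n$.
\end{proposition}
\begin{proof}
Let $i=2j-1$ and $b=b(j)$. On pairs of pure modules, $\pi$ is the identification made in the previous proof. We first extend it to each of the four categories of pairs with given types.

For the types $(V,F)$, the spectral sequence \eqref{eq-E1} identifies $H^i_n$ with the kernel of $w_qA^i\to w_qA'^i$. For the types $(F,V)$, it identifies $H^i_n$ with the cokernel of $w_qA'^i\to w_qA^i$. In both cases this is $D^i_n$, by (D4) and proposition \ref{prop-dim}(a).

For the types $(V,V)$, we have $H^i_n=([n,b]/B)\oplus Z'$, where $B$ is the space of boundaries and $Z'$ is the space of cycles $(0,h)$. By \eqref{eq-E1}, the map $[n,b]=D^i_n(M_n,N_{<n})\to D^i_n(M,N)$ has kernel $B$. This defines $\pi$ on the first summand. An element of $Z'$ satisfies $hV^\bullet=0$. Hence $Z'=H^i_n(\overline M,N)$, where $\overline M$ is the largest quotient of $M$ in $\M_{n-1}$. The pair $(\overline M,N)$ has the types $(F,V)$, so we can define $\pi$ on $Z'$ through $D^i_n(\overline M,N)$. The composite of $\pi$ with the map to $D^i_n(M_{<n},N_n)$ is the projection onto $Z'$. So $\pi$ is injective, hence bijective. The types $(F,F)$ are symmetric, using the largest submodule of $N$ in $\M_{n-1}$.

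Suppose that one of the two modules is pure, and apply \eqref{eq-type} to the other one. One of the two resulting pure pairs has no odd classes. So $H^i_n(M,N)$ is a subspace or a quotient of the group of the other pure pair, and $\pi$ is determined by naturality. A module of both types is a sum of pure modules, so the four constructions agree on their overlaps. Finally, a morphism between modules of different types factors through its image, which has both types. So $\pi$ is natural on all pairs of strings, and it extends by additivity.
\end{proof}

\section{Frobenius and Verschiebung}

\subsection{The comparison map}
Assume that $pi$ is even. Then $Z^i_n=W_{n+1}^{pi/2}$, and proposition \ref{prop-dim}(a) for $n+1$ allows us to define a natural map
$$\Phi^i_n:\;Z^i_n(M,N)\xrightarrow{\;\rho^{-1}\;}D^{pi}_{n+1}(M,N)\xrightarrow{\;V\;}D^i_n(M,N).$$

\begin{lemma}\label{lm-pure}
The map $\Phi^i_n$ is bijective on pairs of pure modules. If $i$ is even, its restriction to $\M_{n-1}$ is $\lambda^i_n\rho^{-1}$ for a nonzero scalar $\lambda^i_n$.
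\end{lemma}
\begin{proof}
On a pair of pure modules, $C_n$ has zero differential and is concentrated in one parity.

On $\M_{n-1}$, the composite $\rho\,\Phi^{2j}_n$ is a natural endomorphism of $W^j_n$, hence a scalar by lemma \ref{lm-rigid}. If the left exact functor $W^j_n$ is not zero, it is nonzero on a pair of simple modules. There $V$ is bijective by proposition \ref{prop-simple}. So the scalar is nonzero.

If both modules are concentrated at $n$, it suffices to show that $V$ maps onto $D_n$ for the pair $(\Sb^{(n)},\Sb^{(n)})$. The maps
$$D(\Gamma^{(n)},\Gamma^{(n)})\to D(\Sb^{(n)},\Gamma^{(n)})\leftarrow D(\Sb^{(n)},\Sb^{(n)})$$
are bijective on $D_n$. By (E2), $V$ maps onto $D_n$ in the left term, hence also in the middle one. The right arrow is onto on $D^\ev_{n+1}$, since the next term of the long exact sequence is $\Ext^\ev(\Sb^{(n)},I^{(n+1)})=0$. So $V$ maps onto $D_n$ in the right term.

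In the two mixed cases, $i=2j-1$ is odd, so $p=2$. Then $\Phi^i_n$ is a natural endomorphism of $[n,b(j)]$ or of $[b(j),n]$, hence a scalar. It is nonzero because $\Sb=\Lambda$, and $\E(\Lambda^{(n)},\Lambda^{(b(j))})$ is a divided power algebra by (E2).
\end{proof}

\begin{lemma}
The map $\Phi^i_n$ vanishes on boundaries.
\end{lemma}
\begin{proof}
By proposition \ref{prop-rho} for $n+1$, the map $\rho^{-1}\beta$ has primitive values. So $\Phi$ kills the image of $\beta$. If $i$ is even, this image is the space of boundaries.

Let $p=2$, $i=2j-1$ and $b=b(j)$. The image of $\beta$ consists of the boundaries $d(f,0)$. Denote by $M^V$, resp.\ $M^F$, the module which extends $M_{<n}$ by a copy of $M_{n-1}$ at the index $n$, with $V=\Id$, resp.\ $F=\Id$. There are natural maps $M^F\to M\to M^V$ which are the identity below $n$. A boundary $d(0,z)$ comes from a boundary for the pair $(M^V,N^F)$. So it suffices to prove that $\Phi=\pi$ on the cycles of pairs of types $(V,F)$.

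This holds on pure pairs, since $\mathbb F_2$ has only one nonzero scalar. It holds on $(M,N_{<n})$, because all cycles come from $(M_n,N_{<n})$. If $V^\bullet:M_n\to M_b$ is onto, then $H^i_n(M,N_n)=0$. In this case $D^i_n(M,N)$ embeds in $D^i_n(M,N_{<n})$, so $\Phi=\pi$. Symmetrically, $\Phi=\pi$ if $F^\bullet:N_b\to N_n$ is injective. For two strings, the only remaining case is that both maps are zero. Then $(g,0)$ and $(0,h)$ are cycles coming from $(M_n,N)$ and $(M,N_n)$, and these pairs have already been treated.
\end{proof}

\begin{proposition}\label{prop-iso}
If $pi$ is even, then $\Phi^i_n:H^i_n\to D^i_n$ is an isomorphism.
\end{proposition}
\begin{proof}
Let $N'\to N\to N''$ be one of the sequences \eqref{eq-type}, and assume the result for $(M,N')$ and $(M,N'')$. The long exact sequences for $H_n^*$ and $D^*_n$ start with zero, and their terms have the same dimensions by proposition \ref{prop-dim}. So their maps have the same ranks. Thus $\Phi$ identifies the kernel of $H^i_n(M,N')\to H^i_n(M,N)$ with the corresponding kernel for $D^i_n$. A diagram chase shows that $\Phi$ is injective for $(M,N)$, hence bijective. The same argument works in the first variable. Starting from lemma \ref{lm-pure}, we obtain all pairs of modules with a type, and we conclude by additivity.
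\end{proof}

\subsection{The operators}
We keep the notation $M^F$, $M^V$, now for any $p$.

\begin{proposition}\label{prop-FV}
Let $n\ge1$, let $pi$ be even, and put $\lambda=\lambda_n^{pi}$. Then
$$V\Phi_n^{pi}=\lambda\,\Phi^i_{n-1}V,\qquad F\Phi^i_{n-1}=\lambda^{-1}\Phi_n^{pi}F.$$
\end{proposition}
\begin{proof}
Write $pi=2j$.

{\bf Step 1: the Verschiebung.} The target $D^i_{n-1}$ does not change when we pass from $(M,N)$ to $(M^F,N^V)$. So we may work with the latter pair, for which $d(f,z)=(V^\bullet f,fF^\bullet)$. The cycle $(0,z)$ comes from $(M_{<n},N_{<n})$, whence
$$V\Phi_n(0,z)=\lambda V\rho^{-1}(z)=\lambda\Phi_{n-1}(z).$$
It remains to see that $V\Phi_n$ kills the cycles $(f,0)$. Let $b=b(j+1)$. If $i$ is even, then $b=n-1$ and $f=0$. If $i$ is odd, the cycle comes from the largest quotient of $M^F$ and the largest submodule of $N^V$ which vanish at the indices at most $b$. For this pair $C^i_{n-1}=[n-1,b]\oplus[b,n-1]$ is zero, hence so is $D^i_{n-1}$.

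{\bf Step 2: the Frobenius, up to a scalar.} Now we may work with $(M^V,N^F)$. Let $b=b(j)$, or $b=-1$ if $j=0$. By proposition \ref{prop-inj}, the map $\Phi_n^{-1}F\Phi_{n-1}$ takes values in the kernel of $H_n^{2j}(M^V,N^F)\to W^j_n$. For this pair $d(g,h)=(F^\bullet g-hV^\bullet,0)$, so this kernel is
$$[n,n]\big/\big(F^\bullet[n,b]+[b,n]V^\bullet\big).$$
If $i$ is odd, then $b=n-1$ and this space is zero, as required.

If $i$ is even, this space is $\Hom_\k(M'_{n-1},N'_{n-1})$. Here $M'$ is the largest submodule of $M_{<n}$, and $N'$ the largest quotient of $N_{<n}$, which vanish at the indices at most $b$. By naturality, our map factors through $Z^i_{n-1}(M',N')$. By lemma \ref{lm-coord}, this is the space of morphisms of modules $M'\to N'$. By the Yoneda lemma, a natural map from this space to $\Hom_\k(M'_{n-1},N'_{n-1})$ is a multiple of the restriction to the index $n-1$. Hence $F\Phi_{n-1}=\mu\,\Phi_nF$ for a scalar $\mu$.

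{\bf Step 3: the scalar.} Let $i$ be even, with $0\le i<2p^{n-1}$. Take $X=\Gamma^{(n-1)}$, and let $N$ vanish below $n-1$. Then $H^i_{n-1}=N_{n-1}$ and $H_n^{pi}=N_n$, with the operators of $N$. By (E2), $A(X,X)$ contains a sequence of divided powers $(\varepsilon_d)$, with $\varepsilon_1\neq0$ of weight $p^{n-1}$ and degree $i$. The coproduct of $\varepsilon_d$ is $\sum\varepsilon_e\otimes\varepsilon_{d-e}$. So Yoneda composition with the $\varepsilon_d$ is a morphism of Hopf algebras $Y(\k)=A^0(X,Y)\to A(X,Y)$, once the source is regraded. It gives natural maps $N_{n-1}\to D^i_{n-1}$ and $N_n\to D_n^{pi}$ which commute with $F$ and $V$. They are of the form $t\,\Phi_{n-1}$ and $t'\Phi_n$ for scalars $t,t'$, and $t\ne0$ since $\varepsilon_1\neq 0$. Thus $t'\lambda=t$ and $t\mu=t'$, whence $\lambda\mu=1$.
\end{proof}

\section{Final results}\label{sec-final}

\subsection{Statement of the results}
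The field $\k$ is again any perfect field of characteristic $p>0$.

\begin{theorem}\label{thm-main}
Let $X$ and $Y$ be exponential functors concentrated in degree zero, with Dieudonn\'e modules $M$ and $N$. There are isomorphisms
$$D^i_n\,\E(X,Y)\simeq H^i\big(C_n(M,N)\big),$$
natural in $X$ and $Y$, under which $F$ and $V$ are the operators of definition \ref{def-C}. Thus $\E(X,Y)$ is the exponential functor with graded Dieudonn\'e module $H^*_*(M,N)$.
\end{theorem}

\begin{theorem}\label{thm-Lambda}
Let $p$ be odd, let $r\ge0$, and let $Y$ be as above. Let $K$ be the largest submodule of $N$ which vanishes below $r$. Then $\E(L^{(r)},Y)$ is isomorphic to
$$Q\otimes\Lambda\Big(\bigoplus_n(K_n/FK_{n-1})\otimes I^{(n)}\langle-1\rangle\Big)\otimes\Gamma\Big(\bigoplus_n\ker(F|K_n)\otimes I^{(n+1)}\langle-2\rangle\Big).$$
Here $D_n(Q)$ is the quotient of $H^*_n(\Gamma_{<r},N)$ by the image of the restriction map $N_n=H^0_n(\Gamma,N)\to H^0_n(\Gamma_{<r},N)$.
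\end{theorem}

These theorems determine $\E(X,Y)$ for all graded exponential functors. Indeed, by (D1) and (E1) it suffices to treat two strings. A string starting at the index $r$ is obtained from an ungraded one, or from $L^{(r)}$ with $p$ odd, by shifting the part of weight $dp^r$ by $ed$ degrees. Here $e$ is fixed, and it is even if $p$ is odd. Such a shift only shifts $\E(X,Y)$. The pairs $(X,L^{(r)})$ follow from theorem \ref{thm-Lambda} by duality, and the pairs $(L^{(r)},L^{(s)})$ are given by (E2) and duality.

Since $Z_n^{2j}=W_{n+1}^{pj}$, lemma \ref{lm-coord} describes the even cycles and boundaries without induction. Two cases are especially simple.

\begin{corollary}
The space $D^0_n\E(X,Y)$ is the space of morphisms of modules $M_{\le n}\to N_{\le n}$. Let $j=j_0p^{n-m}$, with $m\le n$, $0<j_0<p^m$ and $j_0\not\equiv0,-1\bmod p$, and restrict all modules to the indices $m-1,\dots,n$. Then $D_n^{2j}\E(X,Y)$ is the space of morphisms $M\to N$, modulo those which factor through a direct sum of copies of $S$ and $\Gamma$.
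\end{corollary}

\subsection{Proof of theorems \ref{thm-main} and \ref{thm-Lambda}}

\begin{proof}[Proof of theorem \ref{thm-main}]
Over $\Fp$, use the isomorphisms $\pi$ of proposition \ref{prop-odd} when $pi$ is odd, and $t^i_n\Phi^i_n$ from proposition \ref{prop-iso} when $pi$ is even. The scalars are defined by $t_n^{pi}=t^i_{n-1}/\lambda_n^{pi}$, and by $t^i_n=1$ if $n=0$ or $p\nmid i$. By proposition \ref{prop-FV}, these isomorphisms commute with $F$ and $V$.

Over $\k$, every module is defined over $\Fp$ by (D1), and both sides commute with extension of scalars \cite[Section 2]{SFB}. Both sides are $\k$-linear functors of $M_{\le n}$ and of $N_{\le n}$. Every morphism between such modules is a $\k$-linear combination of morphisms defined over $\Fp$. So the isomorphism remains natural.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-Lambda}]
We may assume that $\k=\Fp$. We follow the method of \cite{MS}. The cobar complex $\Gamma_{<r}\otimes\Gamma^{\otimes\bullet}$ is a cosimplicial exponential functor. Its cohomology is $L^{(r)}$, the dual of $\Tor^S(S_{<r},\k)=\Lambda(I^{(r)}\langle-1\rangle)$. This cohomology lies in a single degree in each weight. So the complex is isomorphic to $L^{(r)}$ in the derived category, compatibly with coproducts. Put $A=A(\Gamma_{<r},Y)$ and $B=A(\Gamma,Y)=Y(\k)$. As for \eqref{eq-ss}, we obtain a spectral sequence of Hopf algebras from the second page on,
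$$\Tor^B(A,\k)\Longrightarrow A(L^{(r)},Y).$$

By the naturality in theorem \ref{thm-main}, the Hopf cokernel of $B\to A$ is $Q(\k)$, and its Hopf kernel $B'$ has Dieudonn\'e module $K$. Since $A$ is free over the image of $B$, and $B$ is free over $B'$, the second page is $Q(\k)\otimes\Tor^{B'}(\k,\k)$. The first factor has homological degree zero, and the second one has internal degree zero. Differentials lower both degrees, so they vanish.

Thus $Q(\k)$ is a Hopf subalgebra of the abutment. On the quotient, the filtration is determined by the total degree, so the quotient is $\Tor^{B'}(\k,\k)$. The Dieudonn\'e modules of these two Hopf algebras lie in nonnegative and in negative degrees respectively. So the extension splits.

Finally, $B'$ is a tensor product of polynomial and truncated polynomial algebras \cite{MM}. By (D2) and (D3), it has $\dim K_n/FK_{n-1}$ generators of weight $p^n$ and $\dim\ker(F|K_n)$ relations of weight $p^{n+1}$. In $\Tor^{B'}(\k,\k)$, each generator contributes an exterior algebra on a class of homological degree $1$. Each relation contributes a divided power algebra on a class of homological degree $2$ \cite{Cartan}.
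\end{proof}

\subsection{Examples and comparison with \cite{T2}}

\begin{example}\label{ex-SG}
Let $M=S$ and $N=\Gamma$, so that $[a,b]=\k$ for all $a,b\ge0$. Then $d(f,z)=(f,f)$, except in the top degree. By lemma \ref{lm-coord}, the differential on $C_n^{2j-1}$ is zero if $q-j$ is a power of $p$, and it has kernel $\{g=h\}$ otherwise. By induction on $n$, the space $H^*_n$ has one class in each of the degrees
\begin{align*}
&2p^n-2p^k-1&&(0\le k<n),\\
&(2p^m-2)p^{n-m}&&(0\le m\le n),\\
&(2p^m-2p^s-2)p^{n-m}&&(0<s<m\le n).
\end{align*}
For fixed $m$ and $s$, the even classes are linked by $V$. For $p$ odd, these three families give the exterior factor and the two divided power factors of $\E(S,\Gamma)$ found in \cite[Section 10]{T2}. For $p=2$, the operator $V$ also maps the classes of the third family with $m=n$ onto those of the first family for $n-1$. This gives the single divided power algebra found there.
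\end{example}

\begin{example}
Let $M=N=S_{<r}$ with $r\ge1$. For $n<r$, an induction shows that $Z^i_n$ is a line for $0\le i\le2q-2$, and that only $H^0_n$ is nonzero. Hence $H_r^*$ has one class in each degree $2j$ with $0\le j\le p^r-2$, and $V$ is bijective above the index $r$. We obtain
$$\E(S_{<r},S_{<r})\simeq\Gamma\Big(I\oplus\bigoplus_{j=1}^{p^r-2}I^{(r)}\langle2j\rangle\Big).$$
For $r=1$, this gives the self-extensions of all the simple functors $\Sb^d$. If moreover $p=2$, it is the classical isomorphism $\E(\Lambda,\Lambda)\simeq\Gamma$.
\end{example}

\begin{thebibliography}{FFSS}

\bibitem[B]{B} W. Browder, \emph{On differential Hopf algebras}, Trans. Amer. Math. Soc. 107 (1963), 153--176.

\bibitem[Ca]{Cartan} H. Cartan, \emph{Alg\`ebres d'Eilenberg--Mac Lane et homotopie}, S\'eminaire Henri Cartan 7 (1954/55).

\bibitem[C1]{C1} M. Cha\l upnik, \emph{Koszul duality and extensions of exponential functors}, Adv. Math. 218 (2008), 969--982.

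\bibitem[C2]{C2} M. Cha\l upnik, \emph{Derived Kan extension for strict polynomial functors}, Int. Math. Res. Not. (2015); arXiv:1106.3362.

\bibitem[FFSS]{FFSS} V. Franjou, E. Friedlander, A. Scorichenko, A. Suslin, \emph{General linear and functor cohomology over finite fields}, Ann. of Math. 150 (1999), 663--728.

\bibitem[FS]{FS} E. Friedlander, A. Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. 127 (1997), 209--270.

\bibitem[G]{G} P. Goerss, \emph{Hopf rings, Dieudonn\'e modules, and $E_*\Omega^2S^3$}, Contemp. Math. 239 (1999), 115--174.

\bibitem[J]{J} P. Ja\'sniewski, \emph{On homological properties of strict polynomial functors of degree $p$}, arXiv:2106.05198.

\bibitem[MM]{MM} J. Milnor, J. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.

\bibitem[MS]{MS} J. Moore, L. Smith, \emph{Hopf algebras and multiplicative fibrations I}, Amer. J. Math. 90 (1968), 752--780.

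\bibitem[S]{S} C. Schoeller, \emph{\'Etude de la cat\'egorie des alg\`ebres de Hopf commutatives connexes sur un corps}, Manuscripta Math. 3 (1970), 133--155.

\bibitem[SFB]{SFB} A. Suslin, E. Friedlander, C. Bendel, \emph{Infinitesimal $1$-parameter subgroups and cohomology}, J. Amer. Math. Soc. 10 (1997), 693--728.

\bibitem[T1]{T1} A. Touz\'e, \emph{Troesch complexes and extensions of strict polynomial functors}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012); arXiv:1005.3133.

\bibitem[T2]{T2} A. Touz\'e, \emph{Bar complexes and extensions of classical exponential functors}, Ann. Inst. Fourier 64 (2014); arXiv:1012.2724.

\bibitem[T3]{T3} A. Touz\'e, \emph{On the structure of graded commutative exponential functors}, Int. Math. Res. Not. (2021); arXiv:1810.01623.

\end{thebibliography}

\end{document}
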